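\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{\sc Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{A minimal presentation of the Menelaus cyclic operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relations of the Menelaus cyclic operad that do not follow from smaller ones are classified. They fall into five families, which give a minimal presentation. The operad is not quadratic: for all $m,n\geq 2$ it has an indispensable relation with $m$ generators on one side and $n$ on the other. The complexes without separating directed cycles of length two form a suboperad, which is shown to be quadratic and Koszul. In the whole operad, the higher relations realise every finite homotopy type up to suspension.

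\vspace{.3cm}

\noindent{\small{\it Mathematics Subject Classification} ({\it 2020}): 18M70, 18M85, 05C40, 05E45, 03F03}

\vspace{.5ex}

\noindent{\small{\it Keywords}: connected sum, cyclic operad, $\Delta$-complex, edge cut, Koszul operad, minimal presentation, vertex decomposability}
\end{abstract}

\maketitle

\section{Introduction}

Richter-Gebert \cite{RG} explained how a triangulated surface, with a Menelaus configuration on each triangle, encodes a proof of an incidence theorem. Barali\'c, Curien, Mili\'cevi\'c, Obradovi\'c, Petri\'c, Zeki\'c and \v Zivaljevi\'c \cite{PS} built a sequent system on this idea. Its axioms come from triangulations called $\M$-complexes, and its cut rule corresponds to the connected sum along a triangle. With this operation the $\M$-complexes form the \emph{Menelaus cyclic operad}.

The main theorem of that paper \cite[Theorem~10.11]{PS} presents the operad. The generators are the irreducible complexes. A relation is imposed between two trees of generators whenever they have the same value and contain a pair of ``imbricated'' cut-triangles. This list is very redundant, and it leaves open which relations are needed, whether relations of bounded size suffice, and whether the number of factors of a complex is well defined. Later work on surfaces and incidence theorems, such as \cite{FP} and \cite{Iz}, goes in other directions, and we know of no further study of this presentation.

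Here we determine exactly which relations are needed. The complexes that require a relation form five families, and a set of relations presents the operad if and only if it accounts for each of them (Theorem~\ref{main}). Such a complex has at most three classes of factorisations modulo smaller relations. For all $m,n\geq 2$ there is a sphere with exactly two factorisations, of lengths $m$ and $n$. So the length is not an invariant, no bound on the size of relations is possible, and the operad is not quadratic (Corollary~\ref{unbounded}).

Four of the five families involve a separating directed cycle of length two. The complexes with no such cycle form a suboperad, which is enough to derive all axioms of the sequent system. We prove that it is presented by the first family alone, and that it is Koszul (Theorem~\ref{koszul}). In the last section we show that, for the whole operad, the higher relations are as complicated as arbitrary finite simplicial complexes (Theorem~\ref{universal}).

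Our method is to regard cut-triangles as edge cuts of the dual cubic graph. The facts on cuts with two or three edges in Section~\ref{cuts} are of a classical kind; see Dinitz \cite{Di} for the general structure of such cuts. The uniqueness of factors in Proposition~\ref{slides} is an analogue of Lov\'asz's theorem on tight cut decompositions \cite{Lo}. What is particular to $\M$-complexes is that a cyclically directed triangle cannot be cut along, and this is the source of the last four families. Reading relations and Koszulness from a complex of decompositions is a familiar device (cf.\ \cite[Chapter~9]{MS} and \cite{Va}). The last section builds on a theorem of Barmak \cite{Ba}.

\section{Cuts and necklaces}\label{cuts}

\subsection{The operad}
An \emph{$\M$-complex} is a finite $\Delta$-complex, with no loops among its 1-cells, whose realisation is a closed connected orientable surface. We call its 2-cells \emph{cells} and its 1-cells \emph{edges}. An edge $e$ is directed from $d_1e$ to $d_0e$. Two edges with the same endpoints are either \emph{parallel} or \emph{opposite}.

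A \emph{triangle} is a cycle of length three in the 1-skeleton. It is \emph{cyclic} if it is a directed cycle, and \emph{transitive} otherwise. A $\Delta$-complex structure on a loopless triangulation amounts to directing the edges so that every cell has a transitive boundary. We constantly use the following observation: of the eight ways of directing a triangle, exactly two are cyclic, and they differ on all three edges.

The operations of arity $V$ of the Menelaus cyclic operad are the $\M$-complexes with set of cells $V$, up to isomorphisms fixing $V$. To compose two complexes, one removes a cell from each and glues the two boundaries, respecting directions. The units are the complexes with two cells, and all other complexes are \emph{proper}. See \cite[Section~10]{PS} for details, and \cite{GK} for cyclic operads in general.

\subsection{Regions}
Fix an $\M$-complex $K$ with set of cells $V$. Each edge \emph{joins} the two cells that lie on it, and this makes $V$ the vertex set of a connected cubic graph, the \emph{dual graph}. An edge is \emph{inside} $S\subseteq V$ if both of its cells are in $S$. Let $\delta S$ be the set of edges joining $S$ to $V-S$, and let $d(S)=|\delta S|$. We call $S$ a \emph{$k$-region} if $d(S)=k$. We write $S+x$ and $S-x$ for adding and removing a cell.

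We have $d(S)\equiv|S|\pmod 2$. Since $\delta S$ is a cycle modulo 2 and there are no loops, $d(S)\geq 2$ whenever $\emptyset\neq S\neq V$. In particular, 2-regions and 3-regions are connected in the dual graph. The boundary of a 2-region consists of two edges with the same endpoints. The region is \emph{straight} if they are parallel and \emph{twisted} if they are opposite. The boundary of a 3-region is a triangle, and we call the region transitive or cyclic accordingly. A 3-region is \emph{trivial} if it or its complement is a single cell.

A nontrivial transitive 3-region $S$ is a \emph{side}, and the pair $\{S,V-S\}$ is a \emph{cut}. We denote a cut by either of its sides, and say that it \emph{passes through} the edges of $\delta S$. The boundaries of sides are precisely the cut-triangles of \cite{PS}. For a transitive 3-region $S$, let $K_S$ be obtained by capping $S$ with one new cell. By \cite[Proposition~10.8]{PS} and its proof, the ways of writing $K$ as a composite of two proper complexes are exactly the decompositions $K=K_S\circ K_{V-S}$ along cuts. A proper complex without cuts is \emph{irreducible}.

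A set $S$ \emph{divides} a set $U$ if both $U\cap S$ and $U-S$ are nonempty. The \emph{corners} of two sets $A,B$ are $A\cap B$, $A-B$, $B-A$ and $V-(A\cup B)$. The sets \emph{cross} if all four corners are nonempty, and are \emph{compatible} otherwise. Crossing cuts are the imbricated cut-triangles of \cite{PS}.

\begin{lem}\label{cross}
Let $A$ and $B$ be crossing 3-regions. Two opposite corners have odd size, and both are 3-regions. The sets $\delta A$ and $\delta B$ have at most one common edge, and such an edge joins the odd corners. If there is a common edge, both even corners are 2-regions, and otherwise exactly one is. A corner that is a 2-region is joined to each odd corner by one edge. One of these two edges lies in $\delta A-\delta B$ and the other in $\delta B-\delta A$.
\end{lem}

\begin{proof}
By parity the odd corners $O,O'$ are opposite. Let $E,F$ be the even corners, and let $m$ count the edges joining two sets. Then
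\[
6=d(A)+d(B)=d(O)+d(O')+2m(E,F)=d(E)+d(F)+2m(O,O').
\]
Hence $d(O)=d(O')=3$ and $m(E,F)=0$. Moreover, either $m(O,O')=1$ and $d(E)=d(F)=2$, or $m(O,O')=0$ and $\{d(E),d(F)\}=\{2,4\}$. If $d(E)=2$, then $d(E\cup O)=d(E\cup O')=3$ gives $m(E,O)=m(E,O')=1$.
\end{proof}

\subsection{Necklaces}
Call two edges equivalent if they are equal or bound a 2-region. This is an equivalence relation, since $\delta$ preserves symmetric differences. Its classes are the \emph{necklaces}. All edges of a necklace have the same endpoints, so the edges of a triangle lie in three different necklaces. Replacing an edge of the boundary of a 3-region by an equivalent edge gives again the boundary of a 3-region.

Let $N$ be a necklace with $k\geq 2$ edges. If $e\in N$ is deleted from the dual graph, the other edges of $N$ become the bridges, and each of them separates the two cells of $e$. So deleting $N$ leaves $k$ components, the \emph{beads} of $N$, joined in a cycle by the edges of $N$. The 2-regions with boundary in $N$ are the proper nonempty unions of consecutive beads.

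\begin{lem}\label{bead}
Let $N$ be a necklace with at least two edges.
\begin{enumerate}
\item If a bead is split into two nonempty parts, at least two edges join them.
\item A 3-region $S$ divides exactly one bead. If $\delta S$ avoids $N$, then $S$ or $V-S$ lies in that bead. Otherwise $\delta S$ has one edge in $N$ and two edges inside the bead. In that case each part of the bead is a 3-region, bounded by these two edges and one edge of $N$.
\item Suppose that a 3-region $S$ crosses a 2-region $E$ with $\delta E\subseteq N$. Possibly after replacing $E$ by its complement, $\delta S$ contains an edge $f\in N$ inside $V-E$. The two corners in $V-E$ are 2-regions, each bounded by $f$ and an edge of $\delta E$. The two corners in $E$ are 3-regions, whose boundaries arise from $\delta S$ by replacing $f$ with an edge of $\delta E$.
\end{enumerate}
\end{lem}

\begin{proof}
If a single edge joined the parts $U,U'$ of a bead, then $d(U)+d(U')=4$. So $U$ would be a 2-region, and that edge would belong to $N$. This proves (1). Hence $S$ divides at most one bead, and by parity it divides one into two odd parts. If all of $\delta S$ is inside this bead, the complement of the bead is undivided. Otherwise the third edge is in $N$, and the values of $d$ on the two odd parts have sum $6$. This proves (2). For (3), let $E$ contain the divided bead. Then $V-E$ can only be divided along an edge of $N$.
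\end{proof}

For a straight 2-region $E$ we always use the following notation. Its boundary is $\{e_1,e_2\}$, where $e_1$ joins $u\in E$ to $x\notin E$, and $e_2$ joins $v\in E$ to $y\notin E$. These four cells are distinct, and $E-u$, $E-v$, $E+x$, $E+y$ are transitive 3-regions. Identifying $e_1$ and $e_2$ to one edge $e$ turns $E$ into an $\M$-complex $\overline E\cong K_{E-u}\cong K_{E-v}$. A straight 2-region with two cells is a \emph{pillow}.

If $E$ is straight and both $E$ and $V-E$ have at least four cells, the cuts
\[
E-u,\quad E+x,\quad E-v,\quad E+y
\]
form the \emph{square} $Z(E)=Z(V-E)$. In this cyclic order, consecutive cuts are compatible and opposite cuts cross. Every cut that does not cross $E$ is compatible with $E-u$ or with $E+x$.

A set of cells is \emph{bare} if none of its subsets is a side.

\begin{lem}\label{bare}
\begin{enumerate}
\item A bare straight 2-region is a pillow. So an irreducible complex with at least six cells has no straight 2-region.
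\item A bare 2-region is a bead.
\item Suppose that a cut passes through an edge $f$ of a necklace and divides a bare twisted bead $F$ of it. Then some $g\in\delta F-\{f\}$ is parallel to $f$, and the boundary of the cut arises from the boundary of a cell on $g$ by replacing $g$ with $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $E$ is straight and $|E|\geq 4$, then $E-u$ is a side.

(2) A 2-region that is not a bead is a disjoint union of 2-regions $F',F''$ with boundaries in the same necklace. Two of the three boundary edges are parallel. If $F'\cup F''$ is straight, use (1). If, say, $F'$ is straight, then $F'$ together with the adjacent cell of $F''$ is a side.

(3) Exactly one $g\in\delta F$ has the direction of $f$. By Lemma~\ref{bead}(2) the part of $F$ next to $g$ is transitive. As $F$ is bare, this part is a single cell. Since the cut is nontrivial, $g\neq f$.
\end{proof}

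\begin{lem}\label{double}
Suppose that $K$ has no straight 2-region. Then every necklace has at most two edges, and no 3-region crosses a 2-region. If the boundary of a 3-region $S$ meets the two-edge necklaces $N_1,\dots,N_k$, and $E_i$ is the bead of $N_i$ not divided by $S$, then the $E_i$ are pairwise disjoint.
\end{lem}

\begin{proof}
Among three edges of a necklace two are parallel. This gives the first claim, and Lemma~\ref{bead}(3) gives the second. For $i\neq j$, one edge of $\delta E_j$ belongs to $\delta S$, so it is inside $V-E_i$. By Lemma~\ref{bead}(1), $E_j$ does not divide $E_i$. Likewise $E_i$ does not divide $E_j$, and two different sets with this property are disjoint.
\end{proof}

\section{The decomposition complex}

For a proper $\M$-complex $K$, let $\D(K)$ be the simplicial complex whose vertices are the cuts of $K$ and whose faces are the sets of pairwise compatible cuts. We call $K$ \emph{critical} if $\D(K)$ has at least two connected components.

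\begin{lem}\label{trees}
The link of a cut $S$ in $\D(K)$ is the join $\D(K_S)*\D(K_{V-S})$. The faces of $\D(K)$ with $r$ vertices correspond bijectively to the unrooted trees with $r+1$ nodes, decorated by proper complexes, whose composite is $K$. The facets correspond to the trees decorated by irreducible complexes.
\end{lem}

\begin{proof}
Any other cut compatible with $S$ has exactly one side properly contained in $S$ or in $V-S$. A proper subset of $S$ has the same boundary in $K$ and in $K_S$, and it is a side in one if and only if it is a side in the other. In both complexes, two such sets are compatible when they are nested or disjoint. This proves the first claim. The inner edges of a tree split its leaves in pairwise compatible ways, and so they give a face. The inverse map is obtained by cutting successively, using the first claim.
\end{proof}

We therefore call the facets of $\D(K)$ the \emph{factorisations} of $K$. The \emph{length} of a factorisation is the number of nodes of its tree. A \emph{relation} is a pair of factorisations of the same complex. Sets of relations are always taken to be closed under renaming of cells. We say that a set $R$ of relations \emph{links} $K$ if the following graph is connected. Its vertices are the components of $\D(K)$, and each pair of factorisations of $K$ that belongs to $R$ gives an edge between their components.

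\begin{lem}\label{criterion}
A set $R$ of relations presents the Menelaus cyclic operad, with the irreducible complexes as generators, if and only if it links every critical complex. The same holds for every suboperad closed under taking factors.
\end{lem}

\begin{proof}
Applying a relation to a proper subtree leaves some inner edge, and hence some cut, unchanged. So the factorisation stays in its component, and the condition is necessary. Conversely, argue by induction on the number of cells. Two factorisations with a common cut $S$ are congruent, by the induction hypothesis for $K_S$ and $K_{V-S}$. Hence all factorisations in one component are congruent, and $R$ connects the components.
\end{proof}

\section{Five families of relations}

We now describe the complexes that will turn out to be the critical ones, and we list their factorisations.

\begin{definition}\label{families}
An $\M$-complex $K$ is called
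\begin{enumerate}
\item a \emph{slide} if it has a pillow $E$ such that $X=\overline{V-E}$ is irreducible, that is, if it arises by inserting a pillow into an edge of an irreducible complex;

\item an \emph{exchange} if it has no straight 2-region and has two factorisations
\[
\{E\cup O_1,\dots,E\cup O_a\},\qquad \{E\cup O'_1,\dots,E\cup O'_b\},\qquad a,b\geq 1,
\]
of the following shape: $E$ is a 2-region, joined by one edge to $O_1$ and by the other to $O'_1$; the sets $O_1\subsetneq\dots\subsetneq O_a$ and $O'_1\subsetneq\dots\subsetneq O'_b$ are single cells or cyclic 3-regions; and $E$, $O_a$, $O'_b$ are pairwise disjoint and do not cover $V$;

\item a \emph{braid} if $V$ is the disjoint union of two cells $x,y$ and three bare twisted 2-regions $E_1,E_2,E_3$, each joined to both $x$ and $y$;

\item a \emph{triple} if it has a necklace with three beads $E,F_1,F_2$ such that $F_1,F_2$ are bare and twisted, $E$ is straight, $\overline E$ is irreducible, and in $\overline E$ the edge $e$ satisfies $e=d_1u=d_1v$ and lies on $a\geq 1$ separating cyclic triangles;

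\item a \emph{quadruple} if it has a necklace with four beads, each of which is bare and twisted and has at least four cells.
\end{enumerate}
\end{definition}

\begin{lem}\label{pillow}
A complex with a pillow is critical if and only if it is a slide. For a slide, $\D(K)$ consists of two or three points.
\end{lem}

\begin{proof}
Let $E=\{u,v\}$ be a pillow and let $X=\overline{V-E}$. Write $e$ for the new edge of $X$, which joins $x$ to $y$. If $X$ is a unit, then $K$ has no cuts. Assume that $X$ is proper. Then $A=E+x$ and $B=E+y$ are crossing cuts.

Consider the other cuts that do not divide $E$. Their sides disjoint from $E$ are exactly the sides $S$ of $X$ containing at most one of $x,y$. If $S$ contains neither, it is compatible with $A$ and $B$. If $S$ contains $x$, then
\[
B,\quad S,\quad V-(E\cup S),\quad A
\]
is a path in $\D(K)$, and the case $y\in S$ is symmetric. So if $X$ is reducible, all cuts not dividing $E$ lie in one component. If $X$ is irreducible, the only such cuts are $A$ and $B$.

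Now let $D$ be a cut dividing the bead $E$. By Lemma~\ref{bead}, it passes through a third edge $f$ of the necklace, and it is determined by $f$. Its sides are $F_1+u$ and $F_2+v$, where $F_1\ni x$ and $F_2\ni y$ are the complementary 2-regions of $X$ bounded by $e$ and $f$. Thus $D$ crosses $A$ and $B$. If $X$ is irreducible, then $F_1,F_2$ are beads by Lemma~\ref{bare}(2), so $f$ and $D$ are unique. If $X$ is reducible, then $F_1,F_2$ are not both bare in $X$. Otherwise they would be the only two beads, and every cut of $X$ would have a side in one of them. A side of $X$ contained in $F_1$ or $F_2$ is compatible with $D$. Hence $\D(K)$ is connected.
\end{proof}

Call a unit with a pillow inserted a \emph{double pillow}. The cuts $E+x$ and $E+y$ of a slide give a relation $X\circ_x P=X\circ_y P'$, where $P,P'$ are double pillows and the cells are suitably named. The relation found in \cite[Section~10.3]{PS} is the case in which $X$ is a tetrahedron.

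\begin{prop}\label{shapes}
The complex $\D(K)$ is the disjoint union of
\begin{itemize}
\item two simplices, with $a$ and $b$ vertices, if $K$ is an exchange;
\item two segments, if $K$ is a braid;
\item a square and a simplex with $a$ vertices, if $K$ is a triple;
\item two squares, if $K$ is a quadruple.
\end{itemize}
Here a square is a cycle of length four.
\end{prop}

\begin{proof}
\emph{Exchange.} Let $\delta E=\{e,e'\}$, where $e$ leads to $O'_1$. The cuts $E\cup O_i$ pass through $e$, the cuts $E\cup O'_j$ pass through $e'$, and each of the former crosses each of the latter. We show that there is no further cut $S$. Since both families are facets, $S$ would cross some $A=E\cup O$ of the first and some $B=E\cup O'$ of the second. It does not divide $E$, for it would then have a side in $E$.

Suppose that $S$ passes through $e$. By Lemma~\ref{cross}, both even corners of $S$ and $A$ are 2-regions, and $E$ lies in an odd corner. So $O$ contains an even corner, and is therefore cyclic. Passing from $\delta O$ to $\delta A$ and then to $\delta S$ replaces all three edges by opposite ones. Thus $S$ is cyclic, which is absurd. The same applies to $e'$.

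So all further cuts avoid $e$ and $e'$. Among their sides disjoint from $E$ choose a minimal one $S$, and choose $A,B$ as above. No cell on $e$ or $e'$ belongs to $S$. Let $E'$ be a corner of $S$ and $A$ that is a 2-region. Its boundary meets $\delta S$, so it does not contain $e$. Both corners outside $S$ have $e$ in their boundary, and hence $E'\subset S$. In the same way $S$ and $B$ give a 2-region $E''\subset S$.

If $E'\neq E''$, they are disjoint by Lemma~\ref{double}. The nontrivial 3-regions $S-E'$ and $S-E''$ differ in the directions of exactly two edges. So one of them is a side, contrary to minimality.

If $E'=E''$, the edge $g\in\delta E'-\delta S$ is inside $S$ and lies in $\delta A\cap\delta B$. By Lemma~\ref{cross}, $g$ joins $O$ to $O'$, and both even corners of $A$ and $B$ are 2-regions. The set $E'$ is divided by neither $A$ nor $B$, so it lies in $O$ or $O'$, say in $O$. Then $O$ is cyclic. As $\delta O'$ arises from $\delta O$ by reversing two edges, $O'$ is transitive, and so it is a single cell. This cell lies on $g$, hence in $S$, and it also lies on $e$. This is a contradiction.

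\smallskip
\emph{Braid.} Each $E_i$ is a bead. Its complement is a bead too, since no single edge separates $x$ from $y$ there. A cut dividing $E_i$ would therefore have a side in $E_i$. So every cut has a side $\{x\}\cup\bigcup_{i\in I}E_i$. Number the regions so that $E_3$ is attached to $d_1x$. The cyclic cases are $I=\{3\}$ and $I=\{1,2\}$. This leaves the cuts $\{1\}\subset\{1,3\}$ and $\{2\}\subset\{2,3\}$.

\smallskip
\emph{Triple.} Let the necklace be $\{e_1,e_2,f\}$, where $e_i$ joins $E$ to $F_i$. A cut avoiding it would have a side in some $F_i$ or would give a cut of $\overline E$, so there is none. By Lemma~\ref{bare}(3), a cut dividing $F_1$ or $F_2$ lies in $Z(E)$.

A cut dividing $E$ splits it into 3-regions $O\ni u$ and $E-O$ of $\overline E$, which are trivial or cyclic. If the cut passes through $e_1$ or $e_2$, they are transitive, and the cut is $E-u$ or $E-v$. If it passes through $f$, it is $F_1\cup O$. The condition $e=d_1u=d_1v$ says that $F_1+u$ and $F_2+v$ are cyclic. Hence $F_1\cup O$ is a side exactly when $O$ is cyclic. This gives $a$ cuts, and each of them crosses all four cuts of $Z(E)$.

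If two of these cyclic regions $O$ crossed in $\overline E$, their even corners would be 2-regions by Lemma~\ref{cross}. These would be straight, because the two cyclic triangles share $e$. This contradicts Lemma~\ref{bare}(1) for $\overline E$. So the $a$ cuts form a simplex.

\smallskip
\emph{Quadruple.} Let the beads be $F_1,\dots,F_4$ in cyclic order. By Lemmas~\ref{bead}(2) and~\ref{bare}(3), every cut lies in $Z(F_1\cup F_2)$ or in $Z(F_2\cup F_3)$. The corners of $F_1\cup F_2$ and $F_2\cup F_3$ are the four beads. Moving one cell across each of the two boundaries empties no corner, so each cut of one square crosses each cut of the other.
\end{proof}

\begin{rem}\label{small}
If the four beads are bare and twisted but one of them has two cells, the cuts are still those of the two squares, but $\D(K)$ is connected. Indeed, let $F_2=\{w,w'\}$ with $w$ next to $F_1$. Then $F_1+w$ and $F_3+w'$ are disjoint sides, one from each square.
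\end{rem}

\begin{example}\label{words}
Slides clearly exist. A braid is obtained by taking each $E_i$ to consist of two cells around a new vertex, with both new edges directed towards it. The other families also occur on the sphere, with all values of $a$ and $b$.

Take a cyclic word in the letters $e^{\pm},p^{\pm}$, in which both neighbours of each $e^{\varepsilon}$ are $p^{\varepsilon}$. Draw one meridian between two poles $c,d$ for each letter. For $e^+$ it is an edge $c\to d$, for $p^+$ it is a path $c\to z\to d$, and the minus sign reverses the directions. The region between an edge and a neighbouring path is a cell. Between neighbouring paths, with middle vertices $z,z'$, put two new vertices $s,t$ and the cells
\[
czs,\quad cz's,\quad zst,\quad z'st,\quad dzt,\quad dz't.
\]
Direct the new edges from the old vertices to $s$ and $t$, and from $s$ to $t$.

A triangle that does not bound a cell consists of an edge meridian and a non-neighbouring path meridian. It gives a cut exactly when the two signs agree. Two cuts cross exactly when their pairs of letters interlace. Hence the words
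\begin{gather*}
e^+p^+(p^-)^b(p^+)^a\,p^-e^-p^-p^+,\\
e^+p^+(p^-)^a\,p^+e^+p^+p^-e^-p^-p^+,\qquad (e^+p^+p^-e^-p^-p^+)^2
\end{gather*}
give an exchange, a triple and a quadruple, respectively.
\end{example}

\section{The minimal presentation}

It remains to see that Definition~\ref{families} misses nothing. Complexes with a pillow are covered by Lemma~\ref{pillow}. We split the others according to whether they have a straight 2-region.

\begin{prop}\label{straight}
A critical complex with a straight 2-region and with no pillow is a triple or a quadruple.
\end{prop}

\begin{proof}
As there is no pillow, every bare 2-region is a twisted bead, and every straight 2-region has a square. Let $E$ be straight. The component of $Z(E)$ contains all cuts that do not cross $E$. Take a side $B$ from another component. It crosses $E$, and it is compatible with no cut that does not cross $E$. So all four corners of $B$ and $E$ are bare.

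By Lemma~\ref{bead}(3) we may choose the notation as follows. The corners $F_1=B-E$ and $F_2=V-(B\cup E)$ are 2-regions with $\delta F_i=\{e_i,f\}$. The corners $O=B\cap E\ni u$ and $O'=E-B\ni v$ are 3-regions. Since $F_1,F_2$ are bare, they are twisted beads. If $O$ were a single cell, then $O'=E-u$ would be a side, and symmetrically. Hence $O$ and $O'$ are nontrivial, and being bare they are cyclic.

Write $E=E_1\cup E_0\cup E_2$, where $E_0$ is the bead divided by $B$, and $E_1\subset O$ and $E_2\subset O'$ are unions of beads. If $E_1\neq\emptyset$, it is a twisted bead, so the edge joining it to $E_0$ is parallel to $f$. Then $O\cap E_0$ is transitive, and hence a single cell. The same holds for $E_2$. If both $E_1$ and $E_2$ were nonempty, $E_0$ would be a pillow.

Suppose that exactly one is nonempty, say $E_1$. The necklace has four twisted beads, and $B$ belongs to the square of $E'=F_1\cup E_1$. A side contained in a bead would cross neither $E$ nor $E'$, and would connect $Z(E)$ with $Z(E')$. So the beads are bare, and $K$ is a quadruple by Remark~\ref{small}.

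Suppose now that $E=E_0$. The nontrivial 3-region $F_1+u$ is compatible with both $B$ and $E-u$. So it is not a side, which means that it is cyclic. Likewise $F_2+v$ is cyclic. Thus $e=d_1u=d_1v$ in $\overline E$, and $O$ gives a separating cyclic triangle through $e$.

It remains to show that $\overline E$ is irreducible. A side of $\overline E$ contained in $O$ or $O'$ would be a side of $K$. So a cut of $\overline E$ must cross $O$. By Lemma~\ref{cross} some corner $F$ is a 2-region of $\overline E$, say $F\subset O$, with exactly one boundary edge in $\delta O$. Since $E$ is a bead, Lemma~\ref{bead}(1) gives $e\notin\delta F$. Hence $F$ is a bare 2-region of $K$ that does not contain $u$, and it is twisted. Then $O-F$ is transitive and bare, so $O-F=\{u\}$. Now $\delta(F_1+u)$ arises from the cyclic triangle $\delta O$ by reversing exactly two edges. So $F_1+u$ is transitive, a contradiction. Therefore $K$ is a triple.
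\end{proof}

\begin{prop}\label{nostraight}
A critical complex with no straight 2-region is an exchange or a braid.
\end{prop}

\begin{proof}
Call two 3-regions \emph{similar} if their boundaries meet the same three necklaces. It is enough that they meet two common necklaces, as one sees by adding boundaries modulo 2. So Lemma~\ref{cross} gives the following.

\begin{quote}
$(*)$ Two dissimilar cuts that cross meet exactly one common necklace. They pass through different edges of it, and one of its beads is a corner.
\end{quote}

We consider only the similarity classes that contain a cut. Suppose that such a class meets $k\leq 3$ two-edge necklaces $N_1,\dots,N_k$. By Lemma~\ref{double} there is a partition $V=O\sqcup E_1\sqcup\dots\sqcup E_k\sqcup O'$, with $\delta E_i=N_i$, such that the members of the class are, up to complement,
\[
S_I=O\cup\bigcup_{i\in I}E_i,\qquad I\subseteq\{1,\dots,k\}.
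\]
Two members are compatible exactly when their index sets are comparable. Only the two extreme members can be trivial. For $k=2$ exactly one member is cyclic. For $k=3$ exactly two are, and their index sets are complementary.

\smallskip
\emph{Step 1.} Suppose that in some class both $O$ and $O'$ are single cells. A cut that divides no $E_i$ belongs to this class. Any other cut has a side in some $E_i$, and is compatible with every $S_I$. If there were such a cut, $\D(K)$ would be connected. So the $E_i$ are bare and all cuts lie in this class. For $k\leq 2$ there would be at most one cut. Hence $k=3$, and $K$ is a braid.

\smallskip
\emph{Step 2.} From now on every class has at most one trivial member. Call a two-edge necklace \emph{frozen} in a class if all cuts of the class pass through the same edge of it. A class with $k=2$ has at least two cuts, and a class with $k=3$ has at least five. So every class has at most one frozen necklace, and it has none if $k=3$. If two classes have their cuts in two different components of $\D(K)$, one component for each class, then by $(*)$ they have a common frozen necklace.

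We claim that some two-edge necklace $N$ is frozen in every class, with at most one exception. The exceptional class, if there is one, has $k=2$ and exactly two cuts. These pass through different edges of $N$, and a bead of $N$ is one of their corners.

If the cuts of each class lie in a single component, then any two classes in different components have the same frozen necklace. As there are at least two components, the claim follows.

Suppose instead that the cuts of some class $C$ lie in more than one component. Then neither extreme member of $C$ is a cut, and $k\geq 2$. If $k=3$, at least one extreme member is cyclic, so both are. The other six members are then cuts forming a hexagon, which is connected. Hence $k=2$, and one extreme member is trivial. After taking complements if necessary, the cuts of $C$ are $A=E_1+x$ and $B=E_2+x$ for a cell $x$. Let $f_i$ be the edge joining $x$ to $E_i$.

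Every other cut $S$ crosses $A$ or $B$. It does not divide $E_i$, for it would then have a side in $E_i$. So it can cross $A$ only by passing through $f_1$, and $B$ only by passing through $f_2$. Being outside $C$, it does not meet both $N_1$ and $N_2$. Thus every other class is of one of two kinds. Either all its cuts pass through $f_1$ and are compatible with $B$, or all its cuts pass through $f_2$ and are compatible with $A$. Classes of different kinds would lie in different components and have different frozen necklaces, which is impossible. So at most one kind occurs, say the first, and the claim holds with $N=N_1$.

\smallskip
\emph{Step 3.} Write $N=\{e,e'\}$. By Step~2 every cut passes through $e$ or $e'$, and $k\leq 2$ in every class. Two cuts through the same edge of $N$ are compatible. For dissimilar cuts this follows from $(*)$, and for similar cuts the index sets differ in at most one element. Since $K$ is critical, $\D(K)$ is the disjoint union of two simplices, and each cut through $e$ crosses each cut through $e'$.

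By $(*)$ and Step~2, each such pair has a bead of $N$ as a corner. This is the bead that the two cuts do not divide, so it is the same bead $E$ for all pairs. Write the sides containing $E$ as $E\cup O_i$ for the cuts through $e$, and as $E\cup O'_j$ for the cuts through $e'$. The sides $E\cup O_i$ are compatible, contain $E$, and miss the outer cell on $e$. So they are nested, and likewise the sides $E\cup O'_j$. The sets $O_i$ and $O'_j$ are the odd corners of $E\cup O_i$ and $E\cup O'_j$. They are compatible with both cuts, so they are not sides. Hence they are single cells or cyclic 3-regions, and $K$ is an exchange.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
An $\M$-complex is critical if and only if it is a slide, an exchange, a braid, a triple or a quadruple. Its factorisations are then as follows.
\[
\begin{array}{l|c|c|c}
 & \text{components of }\D(K) & \text{factorisations in each} & \text{lengths}\\ \hline
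\text{slide} & 2\text{ or }3 & 1 & 2\\
\text{exchange} & 2 & 1,\ 1 & a+1,\ b+1\\
\text{braid} & 2 & 1,\ 1 & 3,\ 3\\
\text{triple} & 2 & 4,\ 1 & 3,\ a+1\\
\text{quadruple} & 2 & 4,\ 4 & 3,\ 3
\end{array}
\]
The Menelaus cyclic operad is generated by the irreducible $\M$-complexes, subject to the relations that equate one factorisation from each component, for every complex in these five families. This presentation is minimal: every set of relations that presents the operad on these generators must link each of these complexes.
\end{thm}

\begin{proof}
The classification and the table follow from Lemma~\ref{pillow} and Propositions~\ref{shapes}, \ref{straight} and~\ref{nostraight}. The statements about presentations follow from Lemma~\ref{criterion}.
\end{proof}

Cuts in different components cross, so our relations are among those of \cite[Theorem~10.11]{PS}. That list has relations for every complex containing two crossing cuts. Those belonging to complexes outside the five families can all be discarded.

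\begin{cor}\label{unbounded}
For all $m,n\geq 2$ there is an $\M$-complex on the sphere with exactly two factorisations, of lengths $m$ and $n$, whose equality belongs to every presentation on the irreducible generators. Over a field of characteristic zero, the linearisation of the Menelaus operad is not quadratic for any choice of generators. In particular, it is not Koszul.
\end{cor}

\begin{proof}
The first claim follows from the exchanges of Example~\ref{words}. For the second, let $F$ be the free linear operad on the irreducible complexes, and let $I$ be the ideal of relations. Let $J\subseteq I$ be spanned by the composites of elements of $I$ with trees having at least one node. Let $F^{\geq 3}$ be spanned by the trees with at least three nodes.

The generating space of a quadratic presentation maps isomorphically onto the indecomposables. Lifting it to $F$ gives an isomorphism of free operads that preserves the filtration by the number of nodes. So a quadratic presentation would force $I\cap F^{\geq 3}\subseteq J$. Now take $m=n=3$. The difference of the two factorisations lies in $I\cap F^{\geq 3}$. It is not in $J$, since in every element of $J$ the coefficients of the factorisations from one component sum to zero.
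\end{proof}

\section{Untwisted complexes}

An $\M$-complex is \emph{untwisted} if it has no twisted 2-region, that is, no separating directed cycle of length two. For such complexes the phenomena of Corollary~\ref{unbounded} disappear.

\begin{prop}\label{slides}
The untwisted complexes form a cyclic suboperad $\mathcal U$, which is closed under taking factors and is presented by the untwisted slides. All factorisations of an untwisted complex $K$ have the same length $\ell(K)$. They also have the same factors other than double pillows, up to isomorphism and with multiplicities.
\end{prop}

\begin{proof}
Let $S$ be a side of $K$. Up to complement, a 2-region of $K_S$ avoids the cap, and is then a 2-region of $K$. So factors of untwisted complexes are untwisted. Conversely, suppose that $K_S$ and $K_{V-S}$ are untwisted, and let $E$ be a 2-region of $K$. If $E$ does not cross $S$, then $E$ or its complement is a 2-region of a factor. If it crosses $S$, then by Lemma~\ref{bead}(3) each edge of $\delta E$ bounds, together with one and the same edge $f$, a 2-region of a factor. In both cases $E$ is straight.

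The last four families contain twisted 2-regions, so Lemma~\ref{criterion} and Theorem~\ref{main} give the presentation. The cuts $E+x$ and $E+y$ of a slide both give the factor $X$ and a double pillow. If an untwisted slide has a third cut, then $X$ has a straight 2-region, and so has four cells. In that case $K$ is a cycle of three pillows, and all factors are double pillows. Thus the relations preserve the stated invariants.
\end{proof}

\begin{rem}
Any $\M$-complex becomes untwisted if its edges are redirected according to a linear order on its vertices. In the associated sequent, this permutes the two triples of each sextuple simultaneously. Such permutations belong to the octahedral group of \cite[Section~4]{PS}. So every axiom of the Menelaus system can be derived from an untwisted one by cuts with the permutation and switching axioms.
\end{rem}

Put $\ell=0$ on units. Then $\ell$ is additive under composition. If $E$ is a 2-region of an untwisted complex $K$, cutting off $E-u$ and $V-(E+x)$ leaves a double pillow. Hence
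\begin{equation}\label{length}
\ell(K)=\ell(\overline E)+\ell(\overline{V-E})+1.
\end{equation}

Call a simplicial complex \emph{$r$-good} if it is vertex decomposable and all its facets have $r$ vertices. Recursively, this means that it is a simplex with $r\geq 0$ vertices, or that it has a vertex whose deletion is $r$-good and whose link is $(r-1)$-good. The join of an $r$-good and an $s$-good complex is $(r+s)$-good. An $r$-good complex is shellable, so its reduced homology is concentrated in degree $r-1$. See \cite{PB} for these facts.

\begin{thm}\label{koszul}
For every proper untwisted complex $K$, the complex $\D(K)$ is pure of dimension $\ell(K)-2$ and vertex decomposable. The linearisation of $\mathcal U$ is a quadratic Koszul cyclic operad over every field.
\end{thm}

\begin{proof}
We show by induction on the number of cells that $\D(K)$ is $(\ell(K)-1)$-good. If $K$ has no 2-region, then $\D(K)$ is a simplex by Lemma~\ref{cross}. So assume that it has one. For $U\subset V$, let $\I(U)$ be the subcomplex spanned by the cuts with a side contained in $U$. If $U$ is a side, $\I(U)$ is a cone over $\D(K_U)$. If $U$ is a single cell, $\I(U)=\{\emptyset\}$. In both cases $\I(U)$ is $\ell(K_U)$-good.

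We first claim that $\I(E)$ is $\ell(\overline E)$-good for every 2-region $E$. This is clear for a pillow. Otherwise start from $\I(E-v)$, which is $\ell(\overline E)$-good. The missing vertices are the sides $W$ with $v\in W\subset E$. Such a side does not contain $u$, since $\delta W$ cannot contain both $e_1$ and $e_2$. So $E-W$ is a transitive 3-region, and $\overline E=K_W\circ K_{E-W}$. Add these vertices in order of increasing size. The link of $W$, when it is added, is $\D(K_W)*\I(E-W)$. This is $(\ell(\overline E)-1)$-good, and the claim follows.

Now fix a 2-region $E$. The cuts that do not cross $E$ span $\I(E)*\I(V-E)$, which is $(\ell(K)-1)$-good by \eqref{length}. By Lemma~\ref{bead}(3), a cut crossing $E$ has $e_1$ inside one side $S$ and $e_2$ inside the other. Moreover, $S\cap E$ and $S-E$ are, in some order, a 2-region $S_2$ and a 3-region $S_3$. The latter is transitive, because $K$ is untwisted.

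Add these cuts in order of decreasing $|S|$. When $S$ is added, every cut with a side properly contained in $V-S$ is already present. Indeed, if such a cut crosses $E$, its side with $e_1$ inside properly contains $S$. A side properly contained in $S$ is present exactly when it does not cross $E$, that is, when it lies in $S_2$ or in $S_3$. So the link of $S$ at that moment is
\[
\I(S_2)*\I(S_3)*\D(K_{V-S}).
\]
Formula \eqref{length} for the 2-region $S_2$ of $K_S$ reads $\ell(K_S)=\ell(\overline{S_2})+\ell(K_{S_3})+1$. Hence the link is $(\ell(K)-2)$-good. This completes the induction.

The operad $\mathcal U$ is quadratic by Proposition~\ref{slides}, with weight $\ell$. The bar construction of its underlying linear operad is spanned by trees decorated with proper complexes, and the differential contracts inner edges. By Lemma~\ref{trees}, its part of positive weight is the direct sum, over all proper untwisted $K$, of the shifted augmented chain complexes of $\D(K)$. So its homology is carried by the trees with $\ell(K)$ nodes, that is, it lies in syzygy degree zero. This is the Koszul property \cite[Section~7.4]{LV}.
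\end{proof}

\section{Higher relations}

The bar construction of the whole Menelaus operad splits in the same way. So the higher relations of this operad are measured by the reduced homology of the complexes $\D(K)$. Theorem~\ref{main} computes it in degree zero, where the rank is at most two. In higher degrees every kind of homology occurs.

For a graph $\Gamma$, let $\Ind(\Gamma)$ be the complex of its independent sets. We use two known facts.
\begin{enumerate}
\item[(F)] If $s\neq t$ and every neighbour of $s$ is a neighbour of $t$, then $\Ind(\Gamma)\simeq\Ind(\Gamma-t)$ \cite[Lemma~3.2]{En}.
\item[(S)] Suppose that $\Gamma'$ has an induced path with three edges whose two inner vertices have degree two, and that contracting this path to a vertex gives $\Gamma$. Then $\Ind(\Gamma')$ is homotopy equivalent to the suspension of $\Ind(\Gamma)$. This extends a result of Csorba \cite{Cs}; see \cite[Section~3.1]{PrS}.
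\end{enumerate}
Barmak \cite[Theorem~7.5]{Ba} proved that independence complexes of graphs of maximum degree three realise all finite homotopy types up to suspension. The first paragraph of the next proof is a variant of his argument.

\begin{thm}\label{universal}
For every finite simplicial complex $X$ there is an $\M$-complex $K$ such that $\D(K)$ is homotopy equivalent to an iterated suspension of $X$. In particular, every finite abelian group embeds in the integral bar homology of the Menelaus operad.
\end{thm}

\begin{proof}
The barycentric subdivision of $X$ is the independence complex of a graph. Add a vertex adjacent to all the others, and attach to it a pendant path with two edges. The graph is now connected, and by (F) its complex has been suspended. Use (S) to split the vertices of degree above three. Then attach pendant paths with three edges, again by (S), until all earlier vertices have degree three. The resulting graph $\Gamma$ is a subdivision of a connected simple graph $H$ with degrees one and three, and $\Ind(\Gamma)$ is an iterated suspension of $X$ up to homotopy.

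By Vizing's theorem $H$ has a proper edge colouring with four colours. Merging the colours in pairs, we give the edges signs so that both signs occur at each vertex of degree three. Let $Y$ be obtained from $H$ by putting a large number $m_h$ of new vertices on each edge $h$. Its edges inherit the signs.

\smallskip
\emph{The surface.} Take an oriented triangle for each vertex of $Y$. Glue them compatibly with the orientations, so that the dual graph is $Y$ and the free edges along each subdivided edge of $H$ alternate between left and right. This gives an oriented surface with boundary, in which each vertex lies on the boundary and in at most five triangles. Since $Y$ has large girth, a closed walk of length at most three lifts to a polygon triangulated by diagonals. So the surface is simplicial, and each cycle of length three bounds a face. Close each boundary circle with an antiprism band followed by a cone. The closed surface $L$ still has both properties, and $Y$ is an induced subgraph of its dual graph.

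In each face belonging to $Y$, give signs to the remaining edges so that both signs occur. Direct its positive edges along its orientation and its negative edges against it. These faces are then transitive, and each edge $i$ of $Y$ receives two opposite directions. Double this edge, and insert a twisted 2-region $E_i$ of two cells around a new vertex. Direct the other edges of $L$ arbitrarily. Subdivide each cyclic face by a new central vertex, and direct all edges at new vertices towards them. We obtain an $\M$-complex $K$.

\smallskip
\emph{Its cuts.} A triangle through a new vertex bounds a cell. Any other triangle projects to the boundary of a face of $L$. So every cut has a side $\{x\}\cup\bigcup_{i\in I}E_i$, where $x$ is a vertex of $Y$ and $I$ is a nonempty set of edges of $Y$ at $x$. This set is a side unless changing the signs in $I$ makes all three signs at $x$ equal. The admissible sets $I$ are therefore
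\[
\begin{array}{ll}
\{1\} & \text{if $x$ has degree one},\\
\{1\},\ \{2\} & \text{if $x$ has degree two},\\
\{1\},\ \{2\},\ \{1,3\},\ \{2,3\},\ \{1,2,3\} & \text{if $x$ has degree three},
\end{array}
\]
where in the last line the edges $1$ and $2$ have the same sign. Cuts at the same vertex cross when their sets $I$ are incomparable. Cuts at different vertices cross when their sets $I$ meet. The complex $\D(K)$ is the independence complex of this crossing graph.

At each vertex $x$ of degree three, use (F) to delete $\{1,3\}$ and then $\{2,3\}$, comparing them with $\{1\}$ and $\{2\}$. Let $o_i$ be the unique cut containing $E_i$ at the neighbour of $x$ along $i$. What remains near $x$ is the induced path $o_1,\{1\},\{2\},o_2$, whose inner vertices have degree two, and the vertex $\{1,2,3\}$, whose neighbours are $o_1,o_2,o_3$. Contract each of these paths. By (S), $\D(K)$ is up to homotopy an iterated suspension of the independence complex of the resulting graph.

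That graph is a subdivision of $H$, in which $h$ has length $2m_h+c_h$, with $c_h$ independent of $m_h$. Choose the large numbers $m_h$ so that these lengths agree modulo 3 with the corresponding lengths in $\Gamma$. The graph then contracts to $\Gamma$ by repeated use of (S), and the theorem follows.
\end{proof}

\end{document}
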